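\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Interacting non-Hermitian spinor bosons in a harmonic trap:\\
Exceptional points of nearly maximal order from two-body forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ trapped spin-$s$ bosons under a parity-time ($\mathcal{PT}$) symmetric potential produced by spin-selective loss. For spin-independent interactions, the exceptional point (EP) of this system is known to have order $2Ns+1$, and its response to a $k$-body perturbation is at best $\epsilon^{1/(2ks+1)}$, whatever the value of $N$. We show that a Hermitian, spin-dependent two-body interaction removes both limits. For spin-1 bosons, an exactly solvable model responds as $\epsilon^{1/(2N+1)}$ to a quadratic Zeeman shift. For any integer spin, a fixed repulsive interaction gives an EP of order $q=\binom{N+s}{s}$. A further construction gives $q\ge D^{(1-2/N)(1-5/\sqrt s)}$, where $D=\binom{N+2s}{2s}$ is the dimension of the spin space. Since $q\le D$, this exponent is asymptotically optimal. In both constructions, a one-body energy shift of any single Zeeman sublevel produces the full response $\epsilon^{1/q}$, and the EP remains exact beyond the single-mode treatment at weak spin-dependent coupling.
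\end{abstract}
\maketitle

\section{Introduction}

At an exceptional point (EP), a non-Hermitian Hamiltonian cannot be diagonalized. The order $q$ of the EP is the size of its largest Jordan block, and a generic perturbation of strength $\epsilon$ splits it by $\sim\epsilon^{1/q}$ \cite{Kato}. This singular response has motivated a search for high-order EPs \cite{sensing}, especially in parity-time ($\mathcal{PT}$) symmetric systems \cite{Bender}. Ultracold atoms realize such systems through spin-selective loss \cite{Luo}.

Adding particles is a simple way to raise the order. Graefe {\it et al.} analyzed the EP of order $N+1$ of $N$ bosons in two modes, and its cube-root splitting under a two-body interaction \cite{Graefe}. Pan, Chen and Cui treated trapped Bose gases \cite{Pan1,Pan2}. For spin $s$ and spin-independent interactions they obtained the order $2Ns+1$, with a response of at best $\epsilon^{1/(2ks+1)}$ to a $k$-body anisotropy. The full response then requires an $N$-body force.

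Later work met the same two limits. Uncoupled subsystems with EPs of orders $q_i$ give the order $1+\sum_i(q_i-1)$ \cite{WiersigChen}. For $N$ uncoupled $\mathcal{PT}$-symmetric qubits, Shi {\it et al.} proved that the response $\epsilon^{1/(N+1)}$ needs an $N$-body perturbation \cite{Shi}. Quadratic models of $N$ fermions in $M$ modes reach the order $N(M-N)+1$ \cite{fermions}. Each of these orders is at most the particle number times the number of single-particle states. Interactions are also known to create new EPs \cite{interacting}. We know of no result, however, showing that pair forces lift either limit for bosons of a given spin.

In this work we keep the $\mathcal{PT}$ potential of Ref.~\cite{Pan2} and place a Hermitian, spin-dependent pair interaction in the {\it unperturbed} Hamiltonian. The interaction is chosen so that the loss drives the atoms along a very long one-way path in Fock space, which can be closed by changing the state of a single atom. Both limits then disappear, as Table~\ref{table1} shows.

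\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{l|cc}
 & EP order & one-body response\\ \hline
Ref.~\cite{Pan2} & $2Ns+1$ & $\epsilon^{1/(2s+1)}$\\
Sec.~\ref{spin1}, $s=1$ & $2N+1$ & $\epsilon^{1/(2N+1)}$\\
Sec.~\ref{modelB}, $s\ge1$ & $q=\binom{N+\lfloor s\rfloor}{N}$ & $\epsilon^{1/q}$\\
Sec.~\ref{modelC}, $s\ge5$ & $q\ge\binom{N-2+m}{m}$ & $\epsilon^{1/q}$
\end{tabular}
\end{ruledtabular}
\caption{\label{table1}Results for $N$ spin-$s$ bosons under the same $\mathcal{PT}$ potential. In the last row $m>2s-10\sqrt s$. No order can exceed $\binom{N+2s}{2s}$.}
\end{table}

Several ingredients come from elsewhere. One-way couplings are an established means of joining EPs \cite{hierarchy}. Our counting rule is a form of Rothblum's index theorem for nonnegative matrices \cite{Rothblum}, and the splitting formula is Lidskii's \cite{Lidskii}; we derive the cases we need. Encoding a long sequence of steps in a Hamiltonian goes back to Feynman \cite{Feynman}. Our paths borrow from nested counters in vector addition systems \cite{VASS}, population protocols with a leader \cite{leader}, and the multiset ordering \cite{DM}. The new contribution is to obtain such paths for identical bosons from Hermitian pair forces and the given one-body loss.

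Section~\ref{sec2} sets up the formalism, and Sec.~\ref{sec3} solves the spin-1/2 and spin-1 examples. Section~\ref{sec4} identifies the mechanism and proves the results for arbitrary spin. Section~\ref{sec5} restores the orbital motion. Section~\ref{sec6} treats finite perturbations and detection, and Sec.~\ref{sec7} collects the conclusions.

\section{Formalism for trapped bosons with an arbitrary spin}\label{sec2}

Until Sec.~\ref{sec5} all atoms share one orbital, as in the many-body part of Ref.~\cite{Pan2}. The spin space of $N\ge2$ bosons then has dimension $D=\binom{N+2s}{2s}$. With $\hbar=1$, and with the loss rate equal to the radio-frequency coupling $\Omega>0$, the Hamiltonian is
\begin{equation}
H=H_{PT}+U,\qquad H_{PT}=\Omega(S_x+iS_z).
\end{equation}
Here ${\bf S}$ is the total spin and $U=\sum_{i<j}u_{ij}$ is Hermitian.

Introduce the rotated spin ${\bf s}'=(-s_x,s_z,s_y)$, for which $s_x+is_z=-s'_-$. We call its standard basis states {\it levels} and label them by $l=s+s'_z=0,\dots,2s$. If $a_l$ annihilates an atom in level $l$, then
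\begin{equation}
H_{PT}=-\Omega\sum_{l=1}^{2s}\sqrt{l(2s+1-l)}\;a^\dagger_{l-1}a_l .\label{HPT}
\end{equation}
Thus $H_{PT}$ only moves atoms downward. The operation $\mathcal{PT}$ reverses $s_z$ and preserves $s_x$ and $s_y$, so up to a phase it is complex conjugation in the level basis. Every $U$ below is real in this basis, and hence $H$ is $\mathcal{PT}$ symmetric.

The order of an EP at $E=0$ equals the order of the pole of $G(z)=(z+H)^{-1}$ at $z=0$. In all our models,
\begin{equation}
G(z)=z^{-q}|R\rangle\langle L|+O(z^{1-q}),\label{pole}
\end{equation}
where $|R\rangle$ has all atoms in level $0$ and $\langle L|\neq0$.

Now add $\epsilon V$ with $\epsilon>0$, and suppose that $\kappa\equiv\langle L|V|R\rangle\ne0$. The small nonzero eigenvalues $E=-z$ solve $\det[1+\epsilon VG(z)]=0$. Put $z=\epsilon^{1/q}\zeta$. As $\epsilon\to0$, the determinant tends to $1+\kappa\zeta^{-q}$, locally uniformly in $\zeta\ne0$. By Hurwitz's theorem there is a ring of $q$ eigenvalues with
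\begin{equation}
(-E)^q=-\kappa\epsilon\,[1+o(1)].\label{split}
\end{equation}
Its radius is $\Delta E\simeq|\kappa\epsilon|^{1/q}$.

For a one-body perturbation $V=\sum v_{ll'}a_l^\dagger a_{l'}$, the relevant element will be $v_{2s,0}$. The levels $0$ and $2s$ are spin coherent states along $\mp y$. An energy shift of the single Zeeman sublevel $s_z=m_z$ therefore has
\begin{equation}
|v_{2s,0}|=4^{-s}\binom{2s}{s+m_z}\ne0.\label{corner}
\end{equation}

\section{Exact solutions of spin-1/2 and spin-1 systems}\label{sec3}

The operators $-a_0^\dagger a_1$ and $a_1^\dagger a_0$ differ by a Hermitian term. A Hermitian interaction can therefore reverse the direction in which the loss drives the atoms. Both examples use this fact.

\subsection{Spin-1/2 with one impurity}

Take $N-1$ spin-1/2 bosons and one distinguishable spin-1/2 atom, all subject to $H_{PT}$. Couple them by the Ising-type interaction
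\begin{equation}
U=\Omega\,|1\rangle\langle1|_{\rm imp}\,(a_0^\dagger a_1+a_1^\dagger a_0).
\end{equation}
The bosons feel $\Omega a_1^\dagger a_0$ when the impurity is in level 1, and $-\Omega a_0^\dagger a_1$ when it is in level 0. Order the $2N$ states $|l_{\rm imp};n_1\rangle$ as
\begin{equation}
|1;0\rangle,\dots,|1;N-1\rangle,\;|0;N-1\rangle,\dots,|0;0\rangle .
\end{equation}
Then $H$ is strictly lower triangular, with no zero on its first subdiagonal. It is therefore similar to a single Jordan block of size $2N$. Multiplying the subdiagonal elements gives
\begin{equation}
\big|\langle0;0|H^{2N-1}|1;0\rangle\big|=[(N-1)!]^2\,\Omega^{2N-1}.
\end{equation}
A uniform magnetic field, $V=S_z$, has $|\langle1;0|V|0;0\rangle|=1/2$. Since $G(z)=\sum_r(-H)^rz^{-r-1}$, Eq.~(\ref{split}) yields
\begin{equation}
\Delta E\simeq\Big(\tfrac12[(N-1)!]^2\,\Omega^{2N-1}\epsilon\Big)^{\frac1{2N}}.
\end{equation}
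This one-body response is more singular than the $\epsilon^{1/(N+1)}$ that $N$ uncoupled qubits reach under an $N$-body perturbation \cite{Shi}.

\subsection{Spin-1}\label{spin1}

For identical spin-1 bosons, an atom in level 2 can replace the impurity. With $n_l=a_l^\dagger a_l$ and $\Lambda>2N\Omega$, take
\begin{equation}
U=\sqrt2\,\Omega\,n_2(a_0^\dagger a_1+a_1^\dagger a_0)+\frac\Lambda2n_2(n_2-1).
\end{equation}
Since $H$ never increases $n_2$, it is block triangular. Its diagonal blocks are
\begin{equation}
\sqrt2\,\Omega\big[(n_2-1)a_0^\dagger a_1+n_2a_1^\dagger a_0\big]+\frac\Lambda2n_2(n_2-1).
\end{equation}
For $n_2\ge2$ their eigenvalues are $\frac\Lambda2n_2(n_2-1)+\mu\Omega\sqrt{2n_2(n_2-1)}$, with integers $|\mu|\le N-n_2$. These are all positive.

The $2N+1$ states $|n_2,n_1,n_0\rangle$ with $n_2\le1$ span an invariant subspace. Order them as
\begin{equation}
\begin{split}
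&|1,0,N-1\rangle,\dots,|1,N-1,0\rangle,\\
&\qquad|0,N,0\rangle,\dots,|0,0,N\rangle .
\end{split}
\end{equation}
Again $H$ is strictly lower triangular with no zero on its first subdiagonal, so $E=0$ is an EP of order $2N+1$. No state of the full space is mapped onto the first state in this list, which is therefore the left eigenvector. The product of the subdiagonal elements fixes its normalization in Eq.~(\ref{pole}):
\begin{equation}
\langle L|=(-1)^{N-1}\frac{(N!)^2}{\sqrt N}(2\Omega^2)^N\langle1,0,N-1| .
\end{equation}
Defining $\chi=|\langle1,0,N-1|V|0,0,N\rangle|/\sqrt N$, we obtain for $\chi\neq0$
\begin{equation}
\Delta E\simeq\big[\chi\,(N!)^2(2\Omega^2)^N\epsilon\big]^{\frac1{2N+1}}.\label{spin1split}
\end{equation}

The quadratic Zeeman shift $V=\sum_is_{iz}^2$ has $\chi=|v_{2,0}|=1/2$.

The two-body anisotropy of Ref.~\cite{Pan2} is the sum over pairs of the projector on pair spin 2 with zero $z$ component. That pair state has overlap of modulus $\sqrt{3/8}$ with two atoms in level 0, and $1/\sqrt{12}$ with the symmetric state of levels 2 and 0. The Bose factors are $\sqrt{N(N-1)/2}$ and $\sqrt{N-1}$, so $\chi=(N-1)/8$. The perturbation that gave $\epsilon^{1/5}$ for every $N$ in Ref.~\cite{Pan2} now gives $\epsilon^{1/(2N+1)}$.

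\section{Mathematical origin of the sensitivity and generalization to an arbitrary spin}\label{sec4}

In both examples, one atom lifts all the others before they descend. With more levels this process can be nested. We first give a rule that converts path lengths into EP orders, and then apply it to two interactions.

\subsection{A counting rule}\label{rule}

Let $|xy\rangle$ be the normalized symmetric state of two atoms in levels $x$ and $y$. We declare some level pairs {\it repulsive}, and list {\it reactions} $xy\leftrightarrow x'y'$ between distinct repulsive pairs. For $\Lambda,g>0$, set
\begin{equation}
u=\Lambda\!\!\sum_{\rm repulsive}\!\!|xy\rangle\langle xy|
-g\!\!\sum_{\rm reactions}\!\!\big(|xy\rangle\langle x'y'|+{\rm H.c.}\big).\label{u}
\end{equation}
A {\it configuration} $n$ is a Fock state of the levels. Let $p(n)$ count its repulsive pairs of atoms, and call it {\it idle} if $p(n)=0$. If each level pair enters at most $\delta$ reactions, the reaction sum in Eq.~(\ref{u}) has norm at most $\delta$ and acts only on repulsive pairs. Hence, as operators,
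\begin{equation}
U\ge(\Lambda-\delta g)\,p.\label{Ubound}
\end{equation}

By Eqs.~(\ref{HPT}) and (\ref{u}), $H=\Lambda p-W$, where $W$ has nonnegative elements and zero diagonal. Its nonzero elements are the {\it moves}: a descent of one atom by one level, or a reaction in either direction. A {\it path} is a sequence of moves. We assume four conditions.

(a) $(\Lambda-\delta g)p(n)>Ns\Omega$ for every non-idle $n$.

(b) No closed path contains an idle configuration.

(c) The configuration $R$ is idle, and every idle configuration can be reached from one idle configuration $n^*$.

(d) The configuration with one atom in level $l$ and the others in level 0 can reach $n^*$ if and only if $l=2s$.

\medskip
{\bf Counting rule.} {\it Let $q$ be the largest number of idle configurations on a path. Then $E=0$ is an EP of order $q$, and its algebraic multiplicity is the total number of idle configurations. All other eigenvalues have positive real part. Every one-body perturbation with $v_{2s,0}\ne0$ splits the EP as $\epsilon^{1/q}$.}

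\medskip
To prove this, group mutually reachable configurations into classes. A suitable ordering of the classes makes $H$ block triangular. By (b), each idle configuration forms a class of its own, with diagonal block $0$.

Consider any other class $\mathcal C$. The Hermitian part of $H$ is $U+\Omega S_x$, and $S_x\ge-Ns$. By Eq.~(\ref{Ubound}) and (a), all eigenvalues of the block $H_{\mathcal C}$ have positive real part. This proves the statements about the multiplicity and the other eigenvalues.

Write $H_{\mathcal C}=c-M$, with $c$ large enough that $M$ has nonnegative elements. By the Perron-Frobenius theorem the spectral radius of $M$ is an eigenvalue, so it is smaller than $c$. Since all configurations in $\mathcal C$ are mutually reachable, every element of $H_{\mathcal C}^{-1}=\sum_{r\ge0}M^r/c^{r+1}$ is strictly positive.

With $G_{\mathcal C}=(z+H_{\mathcal C})^{-1}$, triangularity gives the finite expansion
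\begin{equation}
G(z)=\sum G_{\mathcal C_r}W\cdots G_{\mathcal C_2}WG_{\mathcal C_1},\label{chain}
\end{equation}
summed over sequences of distinct classes joined by moves. An idle class contributes $1/z$. Any other class contributes a factor that is regular and strictly positive at $z=0$. The leading poles therefore cannot cancel. Thus $G$ has a pole of order exactly $q$. The coefficient of $z^{-q}$ in $\langle n'|G|n\rangle$ is positive if some path from $n$ to $n'$ contains $q$ idle configurations, and is zero otherwise.

Every configuration reaches $R$ by descents, and no move leaves $R$. A path with $q$ idle configurations must therefore end at $R$, since otherwise it could be extended to contain one more. Likewise, (b) and (c) force its first idle configuration to be $n^*$. This gives Eq.~(\ref{pole}), with $\langle L|n\rangle>0$ if $n$ can reach $n^*$ and $\langle L|n\rangle=0$ otherwise.

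Finally, (d) leaves a single term in $\kappa$:
\begin{equation}
\kappa=v_{2s,0}\,\langle L|a_{2s}^\dagger a_0|R\rangle ,
\end{equation}
where the last factor is positive. Equation~(\ref{split}) completes the proof.

\subsection{An EP of binomial order}\label{modelB}

Let $s\ge1$ and $m=\lfloor s\rfloor$. Name the levels, from top to bottom,
\begin{equation}
K_m,F_m,\;K_{m-1},F_{m-1},\;\dots,\;K_1,F_1,\;F_0 .
\end{equation}
For half-integer $s$, the one remaining level is placed between $K_m$ and $F_m$. All pairs are repulsive except those of two $F$ levels. The reactions are
\begin{equation}
K_jF_0\leftrightarrow K_jF_j,\qquad j=1,\dots,m.\label{reactB}
\end{equation}
Explicitly, if $N_F$ counts the atoms in $F$ levels,
\begin{equation}
\begin{split}
U={}&\frac\Lambda2\big[N(N-1)-N_F(N_F-1)\big]\\
&-g\sum_{j=1}^m n_{K_j}\big(a_{F_j}^\dagger a_{F_0}+{\rm H.c.}\big).
\end{split}\label{UB}
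\end{equation}

\medskip
{\bf Result 1.} {\it Let $g>0$ and $\Lambda>g+2s\Omega$. For every $N\ge2$, the eigenvalue $E=0$ has a single Jordan block, of size}
\begin{equation}
q=\binom{N+m}{m}.
\end{equation}
{\it Every one-body perturbation with $v_{2s,0}\ne0$ splits it as $\epsilon^{1/q}$.}

\medskip
The idle configurations are the $\binom{N+m}{m}$ configurations with all atoms in $F$ levels. We check (a)--(d) and then exhibit a path through all of them.

Condition (a) holds because $\delta=1$ and every non-idle configuration has $p\ge N-1\ge N/2$.

For (b), suppose that a closed path contains an idle configuration. Descents alone cannot close a path, so some $K$ level is occupied along it. Let $K_j$ be the highest such level. The reactions on the path only move atoms between levels below $K_j$, so the number of atoms above $K_j$ never increases. But $K_j$ is empty in the idle configuration. It can only be filled by a descent from above, which lowers that number. The path therefore cannot close.

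Condition (c) holds with all atoms of $n^*$ in $F_m$.

For (d), an atom in the top level $K_m$ can lift the other $N-1$ atoms from $F_0$ to $F_m$ and then descend to $F_m$. If the atom starts in a lower level, $K_m$ stays empty. The number of atoms at or above $F_m$ then never exceeds one.

To build the path, describe an idle configuration by the indices of its atoms in nonincreasing order. Let $j+1$ be the last nonzero entry. The next sequence in decreasing lexicographic order is given by
\begin{equation}
(\dots,j+1,0,\dots,0)\to(\dots,j,j,\dots,j).\label{step}
\end{equation}
For $j=0$ this is the descent $F_1\to F_0$. For $j\ge1$, the atom in $F_{j+1}$ descends to $K_j$, lifts every atom in $F_0$ to $F_j$ by Eq.~(\ref{reactB}), and then descends to $F_j$. Repeating Eq.~(\ref{step}) from $(m,\dots,m)$ visits every idle configuration. The order thus equals the algebraic multiplicity, which proves Result 1.

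The couplings need not depend on $N$. For ten spin-3 atoms, the order is $286$ in place of $61$, and the one-body response is $\epsilon^{1/286}$ in place of $\epsilon^{1/7}$.

\subsection{An EP of nearly maximal order}\label{modelC}

The preceding interaction uses half of the levels to remember the index $j$. We can instead store $j$ as two digits on two atoms, which takes only $O(\sqrt s)$ levels.

Let $s\ge5$, and let $d$ be the largest integer with $(d+1)(d+4)\le2s$. In this subsection $m=d^2$. Name the levels, from top to bottom,
\begin{equation}
\begin{split}
&Z,\;I_+,\;I,\;I_-,\\
&A_{d-1},B_{d-1},\dots,A_0,B_0,\;\;C_{d-1},\dots,C_0,\\
&X_{d-1},\dots,X_0,\;\;Y_{d-1},\dots,Y_0,\\
&F_m,\dots,F_0 .
\end{split}\label{levelsC}
\end{equation}
This uses $d^2+5d+5\le2s+1$ levels. Any spare levels are placed between $Y_0$ and $F_m$. An atom in the first two rows is called a {\it head}.

All pairs are repulsive except $F_iF_j$ and $IF_j$. An idle configuration thus has all atoms in $F$ levels, apart from at most one in $I$. For digits $0\le\alpha,\beta<d$ and $j=\alpha d+\beta$, the reactions are
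\begin{equation}
\begin{array}{lrcl}
({\rm r0})\quad&ZF_0&\leftrightarrow&ZF_m,\\
({\rm r1})&I_-F_{j+1}&\leftrightarrow&A_\alpha X_\beta,\\
({\rm r2})&B_\alpha F_0&\leftrightarrow&C_\alpha Y_0,\\
({\rm r3})&X_\beta Y_0&\leftrightarrow&X_\beta Y_\beta\quad(\beta\ge1),\\
({\rm r4})&C_\alpha Y_\beta&\leftrightarrow&B_\alpha F_j,\\
({\rm r5})&B_0X_0&\leftrightarrow&I_+F_0 .
\end{array}
\end{equation}
The reaction $B_0F_0\leftrightarrow C_0Y_0$ appears twice in this list and is counted once. Reaction (r1) reads an index, (r2)--(r4) lift another atom to $F_j$, and (r5) releases the atom that stored the second digit.

\medskip
{\bf Result 2.} {\it Let $N\ge3$, $g>0$ and $\Lambda>2g+Ns\Omega$. Then $E=0$ is an EP whose order satisfies}
\begin{equation}
q\ge\binom{N-2+m}{m}\ge D^{(1-2/N)(1-5/\sqrt s)},\label{main}
\end{equation}
{\it where $m>2s-10\sqrt s$. Every one-body perturbation with $v_{2s,0}\ne0$ splits it as $\epsilon^{1/q}$.}

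\medskip
Condition (a) holds with $\delta=2$. Condition (c) holds by descents from the configuration $n^*$ with one atom in $I$ and the rest in $F_m$. Conditions (b) and (d) need more care, because every reaction can run backward and any atom above level 0 can descend at any time. We proceed in four steps.

\medskip
{\bf (I) Descents that cannot be undone.}
Let $Q_1$ be the number of heads, and set
\begin{equation}
Q_2=n_X-n_A-n_B-n_C,\qquad Q_3=n_Y-n_C,
\end{equation}
where $n_X$ counts the atoms in all $X$ levels, and so on. Every reaction conserves ${\bf Q}=(Q_1,Q_2,Q_3)$. Exactly five descents change it:
\begin{itemize}
\item $C_0\to X_{d-1}$ lowers $Q_1$.
\item $I_-\to A_{d-1}$ and $X_0\to Y_{d-1}$ keep $Q_1$ and lower $Q_2$.
\item $B_0\to C_{d-1}$ and the descent out of $Y_0$ keep $Q_1,Q_2$ and lower $Q_3$.
\end{itemize}
Hence ${\bf Q}$ never increases in lexicographic order, and a path whose ends have equal ${\bf Q}$ uses none of these descents.

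Call a configuration {\it regular} if ${\bf Q}=(1,0,0)$ and both $Z$ and the spare levels are empty. Such a configuration has one head. It has one $X$ atom if the head is in an $A$, $B$ or $C$ level, and one $Y$ atom if the head is in a $C$ level. All its other atoms are in $F$ levels. A path between two regular configurations contains only regular configurations.

\medskip
{\bf (II) A quantity that never increases.}
In a regular configuration, let $\alpha$ and $\beta$ be the indices of the head and the $X$ atom, when the latter is present, and put $j=\alpha d+\beta$. Give each of the $N-1$ atoms other than the head a value $\nu$:
\begin{itemize}
\item An atom in $F_i$ has $\nu=i$.
\item An atom in $Y_\gamma$ has $\nu=\alpha d+\gamma$.
\item The $X$ atom has $\nu=j+1$ if the head is in $A_\alpha$, and $\nu=j$ otherwise.
\end{itemize}
Let $f=j$ if the head is in $B_\alpha$ or $C_\alpha$, and $f=0$ otherwise. Summing over these $N-1$ atoms, define
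\begin{equation}
\Phi=\sum N^{\max(\nu,f)}.
\end{equation}

Reactions (r1), (r4) and (r5) change neither the values nor $f$. Reactions (r2) and (r3) keep $f$ and change one value within the range $\nu\le f$. Reaction (r0) cannot occur. Thus all reactions conserve $\Phi$.

Among the descents between regular configurations, none raises a value, and only $A_\alpha\to B_\alpha$ can raise $f$. In particular, $B_\alpha\to A_{\alpha-1}$ changes the value of the $X$ atom from $j$ to $j-d+1\le j$. Under $A_\alpha\to B_\alpha$, the term of the $X$ atom falls from $N^{j+1}$ to $N^j$, and each of the other $N-2$ terms rises by at most $N^j$. Therefore
\begin{equation}
\Delta\Phi\le-N^{j+1}+(N-1)N^j<0 .\label{drop}
\end{equation}
So $\Phi$ never increases along a path of regular configurations.

\medskip
{\bf (III) Conditions (b) and (d).}
From an idle configuration with no head, only descents among $F$ levels are possible, so no path closes. An idle configuration with a head is regular, and so is every configuration on a closed path through it. If the head stays in $I$, each move is a descent among $F$ levels and lowers $\Phi$. Otherwise the head descends to $I_-$, and it can return to $I$ only by way of $B_0$ and $I_+$. It must then make a descent $A_\alpha\to B_\alpha$, which lowers $\Phi$ by Eq.~(\ref{drop}). In neither case can the path close. This proves (b).

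For (d), an atom in $Z$ lifts all the others to $F_m$ by (r0) and then descends to $I$, reaching $n^*$. If that atom starts in $I_+$, $I$ or $I_-$, the configuration is regular with $\Phi=N-1$, whereas $\Phi(n^*)=(N-1)N^m$ is larger. If it starts below $I_-$, then ${\bf Q}$ is already smaller than $(1,0,0)$. In these cases $n^*$ cannot be reached.

\medskip
{\bf (IV) A long path.}
Keep one atom in $I$ and one extra atom in $F_0$. The step (\ref{step}) is carried out on the remaining $N-2$ indices as follows.
\begin{enumerate}
\item The head descends to $I_-$, reacts by (r1) with an atom in $F_{j+1}$, and descends from $A_\alpha$ to $B_\alpha$.
\item Each atom in $F_0$, including the extra one, is taken to $F_j$ by (r2), (r3) and (r4). Reaction (r3) is omitted if $\beta=0$.
\item The head descends to $B_0$ and the $X$ atom to $X_0$. Reaction (r5) and the descent $I_+\to I$ then restore the head and an extra atom in $F_0$.
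\end{enumerate}
Repeating this visits $\binom{N-2+m}{m}$ distinct idle configurations. The counting rule gives the first inequality in Eq.~(\ref{main}) and the response.

\medskip
It remains to compare with $D$. The choice of $d$ implies $(d+2)^2\le2s<(d+2)(d+5)$. Hence
\begin{equation}
m>2s-7d-10\ge2s-7\sqrt{2s}+4>2s-10\sqrt s .
\end{equation}
The quantity $\ln\binom{a+b}{a}=\sum_{i=1}^a\ln(1+b/i)$ is a sum of decreasing terms. Lowering $a$ to $a'$ therefore retains at least the fraction $a'/a$ of it, and by symmetry the same holds for $b$. Thus
\begin{equation}
\ln\binom{N-2+m}{m}\ge\frac{N-2}{N}\,\frac{m}{2s}\,\ln D,
\end{equation}
which completes the proof of Result 2.

A $D\times D$ matrix has no EP of order above $D$, and no response more singular than $\epsilon^{1/D}$. Result 2 gives $\ln q/\ln D\to1$ whenever $N$ and $s$ both tend to infinity. On this logarithmic scale, Hermitian pair forces and a one-body perturbation do as well as arbitrary non-Hermitian $N$-body operators. For example, $2s=N$ gives $q=4^{N-o(N)}$, compared with $2Ns+1=N^2+1$.

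\section{Beyond the single-mode treatment}\label{sec5}

So sensitive an EP might be destroyed by virtual excitation of higher trap orbitals. This does not happen for the interactions of Sec.~\ref{sec4}. Consider the full three-dimensional Hamiltonian
\begin{equation}
\mathcal H=H_{\rm orb}+\lambda\Big[H_{PT}+\sum_{i<j}w({\bf r}_i-{\bf r}_j)u_{ij}+\epsilon V\Big].
\end{equation}
Here $H_{\rm orb}$ contains the kinetic energy, the harmonic trap, and any bounded spin-independent pair potential. It has a discrete spectrum and a unique, symmetric orbital ground state $\phi_0$, of energy $E_0$ \cite{RS}. The profile $w$ is bounded, real and even, with $\langle\phi_0|w({\bf r}_1-{\bf r}_2)|\phi_0\rangle=1$. The operator $u$ vanishes on antisymmetric spin states.

\medskip
{\bf Result 3.} {\it Fix the parameters of Result 1 or 2. For all sufficiently small $\lambda>0$, the energy $E_0$ is an exact EP of $\mathcal H$ at $\epsilon=0$, with the same order $q$ and the same response $\epsilon^{1/q}$.}

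\medskip
The bracket is a bounded operator, so analytic perturbation theory applies \cite{Kato}. On the $D$-dimensional spectral subspace emerging from $E_0$, the operator $(\mathcal H-E_0)/\lambda$ is similar to a matrix
\begin{equation}
H(\lambda)+\epsilon V(\lambda)+O(\epsilon^2).
\end{equation}
This matrix is analytic in $\lambda$, with $H(0)=H$ and $V(0)=V$.

Set $\epsilon=0$, and divide the full Hilbert space into sectors labeled by the level populations. Different sectors are coupled only by the moves of Sec.~\ref{rule}. Hence $\mathcal H$ is block triangular with the same classes. On an idle sector $u$ vanishes, so the diagonal block is the self-adjoint operator $H_{\rm orb}$, with $E_0$ as a simple eigenvalue.

Each idle configuration therefore supplies one exact zero eigenvalue of $H(\lambda)$. By continuity, these exhaust its eigenvalues in a fixed small disk about zero when $\lambda$ is small. In particular, no other block has the eigenvalue $E_0$. The expansion (\ref{chain}) now shows that the resolvent of $\mathcal H$ has a pole of order at most $q$ at $E_0$. It also shows that the range of the coefficient of order $q$ lies along $\phi_0\otimes|R\rangle$.

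The Laurent coefficients of $[z+H(\lambda)]^{-1}$ are integrals around the fixed disk, so they are continuous in $\lambda$. The coefficient of $z^{-q}$ and the number $\kappa$ are nonzero at $\lambda=0$, and hence for small $\lambda$. The term $O(\epsilon^2)$ drops out of the limit leading to Eq.~(\ref{split}). This proves Result 3.

\section{Finite perturbations and experimental detection}\label{sec6}

Equation~(\ref{split}) is asymptotic. For the single-mode model (\ref{UB}) we can also bound the response at finite $\epsilon$. Take integer $s$, $g\ge\Omega$, and
\begin{equation}
V=-(a_{2s}^\dagger a_0+{\rm H.c.}),\qquad E_*=\frac{\Omega^2}{N\Lambda}.
\end{equation}
The off-diagonal elements of $H+\epsilon V$ are nonpositive. By the Perron-Frobenius theorem, its eigenvalue of smallest real part is a real number $-x$. We claim that
\begin{equation}
x\ge E_*\,(\epsilon/E_*)^{1/q}\qquad\text{for }0<\epsilon\le E_* .\label{finite}
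\end{equation}

Close the path of Sec.~\ref{modelB} by letting $V$ move one atom of $R$ to $K_m$, and continuing to $n^*$ as in (d). The closed path has $q$ passages from one idle configuration to the next. Suppose that $b$ of them are direct descents $F_1\to F_0$. The level $F_0$ then gains $b$ atoms. It loses one through $V$ and one in each reaction, so there are $b-1$ reactions.

Each of the other $q-b$ passages contains one more non-idle configuration than it contains reactions. This gives $q-1$ non-idle configurations, each with diagonal energy $\Lambda(N-1)$. They are distinct: within a passage their $F_0$ populations differ, and a repetition between passages would violate (b).

Delete all off-diagonal elements outside this cycle. This cannot increase $x$, because the spectral radius of a nonnegative matrix is monotone in its elements. One of the $2q-1$ remaining amplitudes has modulus at least $\epsilon$, and the others at least $\Omega$. The characteristic equation of the cycle gives $x>0$ and
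\begin{equation}
x^q\,[x+\Lambda(N-1)]^{q-1}\ge\epsilon\,\Omega^{2q-2}.
\end{equation}
If $x\le\Lambda$, this implies $x^q\ge\epsilon E_*^{q-1}$. If $x>\Lambda$, Eq.~(\ref{finite}) holds because $E_*<\Lambda$. A perturbation as small as $2^{-q}E_*$ thus shifts the lowest level by at least $E_*/2$.

The Hamiltonians above need no dissipation beyond the one-body loss of Ref.~\cite{Pan2}. If the sublevel $m_z$ decays at rate $2\Omega(s-m_z)$ and the system starts with $N$ atoms, the $N$-atom block of the Lindblad equation evolves exactly with $H+\epsilon V-iNs\Omega$. As explained in that work, quantum jumps only feed sectors with fewer atoms. The spectra found here therefore govern the runs in which no atom is lost.

Three practical limitations remain. First, the pair interactions must be engineered, and we do not claim that any atomic species provides them naturally. Second, Results 1--3 allow open ranges of $g$ and $\Lambda$, but errors in the loss rate or stray spin couplings can be amplified in the same way as the signal. Third, our results concern the spectral response. They do not imply a better signal-to-noise ratio once loss and post-selection are counted \cite{noise}.

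\section{Summary}\label{sec7}

We have shown that the order $2Ns+1$ and the $N$-independent response of $\mathcal{PT}$-symmetric spinor bosons can both be surpassed with Hermitian two-body forces. The conclusions are as follows.

(I) For spin-1 bosons, a quadratic Zeeman shift or a two-body anisotropy can produce the response $\epsilon^{1/(2N+1)}$, with the amplitude in Eq.~(\ref{spin1split}). Spin-1/2 bosons with one impurity can respond as $\epsilon^{1/(2N)}$ to a uniform field.

(II) For every $s\ge1$, one $N$-independent pair interaction gives an EP of order $q=\binom{N+\lfloor s\rfloor}{N}$. Shifting any single Zeeman sublevel splits it as $\epsilon^{1/q}$.

(III) For large $N$ and $s$, both the EP order and the order of the one-body response reach $D^{1-o(1)}$, and neither can exceed $D$.

(IV) The EPs in (II) and (III) remain exact in the full trapped problem with bounded pair potentials, provided that the spin-dependent terms are weak enough.

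Two questions are left open. One is the exact optimal power of $N$ at fixed spin, which lies between $\max(\lfloor s\rfloor,\,2s-10\sqrt s)$ and $2s$. The other is whether identical spin-1/2 bosons, with no impurity, admit a one-body response whose order grows with $N$.

\end{document}
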